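\documentclass[10pt,conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\fld}{\mathrm{f}}
\newcommand{\df}[1]{\emph{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Composition methods for arbitrary logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feferman--Vaught--Mostowski (FVM) theorems compute the theory of a product or sum from the theories of its components. Few logics are known to have them, and it has been asked whether such theorems characterise first-order logic or its extension by modular counting. We show that they do not, in a strong sense. Every logic closed under interpretations has a sublogic with the same projective classes that satisfies the FVM theorems for arbitrary direct products and for generalised sums.

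This follows from a dichotomy for quantifiers that apply only to expansions of structures from a given class. Either all such quantifiers admit FVM theorems, or equicardinality already fails for binary products. We characterise the first case combinatorially, and show that it includes all fields and almost all finite graphs.

We obtain a compact, axiomatisable proper extension of first-order logic with these FVM theorems. Over finite structures we obtain such a logic that captures polynomial time in the presence of arithmetic, and we show that every graph property agrees almost everywhere with one that has FVM theorems. In particular, the maximal logics of Labai and Makowsky admit no countable syntax.
\end{abstract}

\section{Introduction}

\emph{Composition methods} determine what is true in a structure from what is true in its parts. They begin with Mostowski's work on direct products~\cite{Mos}. Feferman and Vaught~\cite{FV} showed that a first-order sentence about a product of any number of factors reduces to finitely many sentences about the factors, together with a statement about how many factors satisfy them. The corresponding theorems for sums over an index structure~\cite{FV,ShMon,BCL} are basic tools in decidability and algorithmics~\cite{Mak04}.

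In its simplest form, a Feferman--Vaught--Mostowski (FVM) theorem for a logic $L$ and a binary operation $H$ says the following. For every finite set $\Delta$ of sentences of $L$ there is a finite set $\Theta$ of sentences of $L$ such that
\begin{equation}\label{eq:fvm}
\begin{aligned}
&A_1\equiv_\Theta B_1\ \text{ and }\ A_2\equiv_\Theta B_2\\
&\text{imply}\quad H(A_1,A_2)\equiv_\Delta H(B_1,B_2).
\end{aligned}
\end{equation}
Here $\equiv_\Theta$ is agreement on $\Theta$. The finiteness of $\Theta$ is what makes such theorems useful, and it is easily lost. For direct products, \eqref{eq:fvm} fails for monadic second-order logic and for any logic that can compare the sizes of two finite sets.

Jakl, Marsden and Shah~\cite{JMS} gave a uniform account of FVM theorems for logics described by game comonads. One of their results is that products preserve the associated equivalences, under mild conditions on the comonad. This raises the question behind the present paper: \emph{which logics have FVM theorems at all?}

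Labai and Makowsky~\cite{LM} posed this question for finite structures, in the spirit of Lindstr\"om's characterisation of first-order logic~\cite{Lin69}. The largest logics known to them were first-order logic with modular counting for product-like operations, and monadic second-order logic with modular counting for sum-like operations. They proved that maximal logics with the corresponding finite-rank property exist, and left their description open. A few other examples are known. Order-invariant first-order logic composes under products~\cite{BL}. Cardinality quantifiers compose under infinite products once the language of the index algebra is enriched~\cite{Woj}; see~\cite{Mak85} for related preservation properties in abstract model theory. For gluing operations there are uncountably many recognisable classes~\cite{Cou,LM}. These last examples do not address products, or quantifiers nested inside a logic.

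We show that FVM theorems are available at every level of logical strength. Our main results are as follows.
\begin{enumerate}
\item \emph{A dichotomy} (Theorem~\ref{t:dichotomy}). Consider all quantifiers that apply only to expansions of structures from a class $\cP$. If $\cP$ is \emph{indecomposable}, any collection of them can be added to first-order logic while keeping the FVM theorems for arbitrary products and generalised sums. Otherwise one specific such quantifier fails for binary products. Fields are indecomposable, and so are almost all finite graphs.
\item \emph{Universality} (Theorem~\ref{t:universal}). Every proper extension of first-order logic that is closed under interpretations contains a proper extension with these FVM theorems and the same projective classes. So, beside any property inherited by sublogics, these FVM theorems add nothing to a characterisation of first-order logic.
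\item \emph{Finite structures} (Theorem~\ref{t:finite}). The maximal logics of~\cite{LM} contain every graph property, up to a vanishing fraction of graphs. There is an effective logic with FVM theorems that captures polynomial time on structures with arithmetic.
\end{enumerate}

The main step is to prove that a field interpreted in a product is already interpreted in one factor, with uniform bounds. For two factors we use the rectangle covers and fooling sets of communication complexity~\cite{KN}, which are closely related to the connection matrices of~\cite{KM,LM}. Related questions about groups definable in two orthogonal sorts are studied in~\cite{BM,Wag}. For many factors we construct an ultrafilter on the index set, much as in the proof of Arrow's theorem in~\cite{KS}, and show that it is principal.

Section~\ref{s:prelim} fixes the terminology. Section~\ref{s:indec} introduces indecomposability and gives examples. Sections~\ref{s:products} and~\ref{s:sums} prove the FVM theorems for products and sums. Sections~\ref{s:logics} and~\ref{s:finite} draw the consequences for arbitrary and for finite structures.

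\section{Preliminaries}\label{s:prelim}

\subsection{Logics and interpretations}

Signatures are relational, and finite unless stated otherwise. Structures are non-empty, and classes are closed under isomorphism. A field is given by the graphs of its addition and multiplication.

A \df{scheme} $\Gamma$ of dimension $n$ for a signature $\tau$ consists of a formula $\varepsilon(\bar x_1,\bar x_2)$ and, for each $k$-ary $R\in\tau$, a formula $\varphi_R(\bar x_1,\dots,\bar x_k)$. The $\bar x_l$ are $n$-tuples, and all these \df{components} may have parameters $\bar z$. Suppose that in $(A,\bar c)$ the formula $\varepsilon$ defines a non-empty partial equivalence relation on $A^n$. Then $\Gamma$ \df{defines} the $\tau$-structure $\Gamma(A,\bar c)$ on its classes, in which $R$ holds of $k$ classes if some representatives satisfy $\varphi_R$.

For a class $K$ of $\tau$-structures, the Lindstr\"om quantifier $Q_K$~\cite{Lin66} forms the formula $Q_K\Gamma$, with free variables $\bar z$. It says that $\Gamma$ defines a member of $K$. For a collection $\cQ$ of classes, $\FO(\cQ)$ is first-order logic with equality, closed under $Q_K$ for all $K\in\cQ$.

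By a \df{logic} we mean one of the form $\FO(\cQ)$. By composing schemes, one sees that logics are closed under interpretations: if $\varphi$ and $\Gamma$ belong to the logic, then so does the statement that $\Gamma$ defines a model of $\varphi$. Conversely, every extension of $\FO$ with this closure property, and closed under the first-order operations, has this form: take all its definable classes for $\cQ$. We write $L'\le L$ if every class definable in $L'$ is definable in $L$.

We use two standard manipulations of schemes.

\emph{Normalisation.} We can conjoin to $\varepsilon$ the statement that it is symmetric and transitive, and replace $\varphi_R$ by
\[
\exists\bar y_1\dots\bar y_k\,\Bigl(\varphi_R(\bar y_1,\dots,\bar y_k)\wedge\bigwedge\nolimits_l\varepsilon(\bar x_l,\bar y_l)\Bigr).
\]
The components then define exactly the preimages of equality and of the relations under the partial quotient map.

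\emph{Tags.} If $|A|\ge2$, a scheme can use $\{1,\dots,r\}\times A^n$ in place of $A^n$. Add coordinates $w_0,\dots,w_r$, and read the tag as $j$ if $j$ is the only positive index with $w_j=w_0$.

\subsection{Products and profiles}

Fix a logic $L$. For a finite set $\Theta$ of its formulas, a \df{$\Theta$-type} is a conjunction containing, for each member of $\Theta$, either that member or its negation. Let $(A_i)_{i\in I}$ be a non-empty family of structures of one signature, let $\bar f$ be a tuple from $\prod_iA_i$, and let $s\geq 1$ be an integer. The \df{$(\Theta,s)$-profile} of $\bar f$ over $S\subseteq I$ is the function on $\Theta$-types
\[
\alpha\ \mapsto\ \min\bigl(s,\ |\{i\in S: A_i\models\alpha(\bar f(i))\}|\bigr).
\]
There are finitely many profiles. The profile over a disjoint union is determined by the profiles over the two parts.

A property of a family and a tuple is \df{reducible} if, for some $\Theta$ and $s$, it depends only on the $(\Theta,s)$-profile over $I$. For example, ``at least $k$ indices $i$ satisfy $\theta(\bar f(i))$'' is reducible for every $\theta\in L$. We say that $L$ has the \df{FVM theorem for products} if the property $\prod_iA_i\models\varphi(\bar f)$ is reducible for every $\varphi\in L$. For $L=\FO$ this is the theorem of Feferman and Vaught on direct products. The next lemma is their argument.

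\begin{lemma}\label{l:fv}
Reducible properties are closed under Boolean operations and under quantification over elements of the product.
\end{lemma}
\begin{proof}
For Boolean operations, take the union of the sets $\Theta$ and the largest $s$.

Suppose that a property of $(\bar f,g)$ depends only on its $(\Theta,s)$-profile, and that there are $m$ $\Theta$-types. Let $\Theta'$ consist of the formulas $\exists y\,\alpha(\bar x,y)$ for these types $\alpha$. Take two families with tuples $\bar f$ and $\bar f'$ of the same $(\Theta',ms)$-profile, and an element $g$ of the first product. We find $g'$ such that $(\bar f,g)$ and $(\bar f',g')$ have the same $(\Theta,s)$-profile.

Consider the indices of one $\Theta'$-type in each family. The same types $\alpha$ can be realised at all of them. If the two sets of indices have the same finite size, copy the types realised by $g$ along a bijection. Otherwise both have at least $ms$ elements, so $g$ realises some $\alpha_0$ at least $s$ times on the first. On the second, realise each $\alpha$ as often as $g$ does, up to $s$ times, and realise $\alpha_0$ at all remaining indices.
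\end{proof}

\section{Indecomposable structures}\label{s:indec}

We start with the obstruction. Let $A_k$ have unary relations $P,P'$ of sizes $k$ and $1$, and let $B_l$ have them of sizes $1$ and $l$. In $A_k\times B_l$ the two relations have equal size exactly when $k=l$. No finite set of sentences separates all the $A_k$, so equicardinality has no FVM theorem. This example needs a large subset of the product along each factor. We now isolate the structures in which that cannot happen.

An \df{$N$-presentation} of a structure $M$ is a partial surjection $\pi\colon X\times Y\rightharpoonup M$ with the following property. If $R$ is equality or a relation of $M$, of arity $k$, then
\[
\{(\bar x,\bar y)\in X^k\times Y^k : R(\pi(x_1,y_1),\dots,\pi(x_k,y_k))\}
\]
is a union of $N$ \df{rectangles} $U\times V$, with $U\subseteq X^k$ and $V\subseteq Y^k$. Membership in this set includes the requirement that all the values are defined. Rectangles may be empty. The subsets $\pi(X,y)$ of $M$ are the \df{$X$-lines}, and the subsets $\pi(x,Y)$ are the \df{$Y$-lines}.

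A class $\cP$ is \df{indecomposable} if for every $N$ there is $t\ge1$ such that, in every $N$-presentation of a member of $\cP$, either all $X$-lines or all $Y$-lines have at most $t$ elements.

\begin{lemma}\label{l:reps}
If all $Y$-lines of an $N$-presentation have at most $t$ elements, there is $Y_0\subseteq Y$ with $|Y_0|\le2^Nt$ such that $\pi(x,Y_0)=\pi(x,Y)$ for every $x\in X$. The same holds with $X$ and $Y$ exchanged.
\end{lemma}
\begin{proof}
Let $U_j\times V_j$ be the rectangles for equality. For fixed $x$, the relation $\pi(x,y)=\pi(x,y')$ on $Y$ is the union of those $V_j$ with $(x,x)\in U_j$. So at most $2^N$ such relations occur. Each is a partial equivalence relation with at most $t$ classes. Choose one element from each class of each relation.
\end{proof}

A class $K$ is \df{guarded by $\cP$} if its members are expansions of members of $\cP$. An example is the class $\Eq(\cP)$ of all $(M,U,V)$ where $M\in\cP$ and $U,V$ are finite subsets of equal size.

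\begin{proposition}\label{p:necessary}
If $\cP$ is not indecomposable, then \eqref{eq:fvm} fails for $\FO(\{\Eq(\cP)\})$ and binary products. If the members of $\cP$ are finite, it fails already for finite factors.
\end{proposition}
\begin{proof}
There is $N$ such that, for every $m$, some $M\in\cP$ has an $N$-presentation with $m$ distinct values $\pi(x_k,y_0)$ and $m$ distinct values $\pi(x_0,y_l)$, where $1\le k,l\le m$. If $M$ is finite, we may shrink $X$ and $Y$ to finite sets.

Introduce a relation symbol for each of the $N$ rectangles of each relation, including equality. Interpret the symbol for $U\times V$ as $U$ on $X$ and as $V$ on $Y$. In the product it is then interpreted as the rectangle itself. Hence a scheme made of disjunctions of these symbols, and independent of $m$, defines $M$ in the product.

Let $A_k$ be the resulting structure on $X$, expanded by $P=\{x_1,\dots,x_k\}$ and $P'=\{x_0\}$. Let $B_l$ be the one on $Y$, expanded by $P=\{y_0\}$ and $P'=\{y_1,\dots,y_l\}$. Extend the scheme by $P$ and $P'$, and apply $Q_{\Eq(\cP)}$. This gives one sentence that holds in $A_k\times B_l$ exactly when $k=l$. A set $\Theta$ as in~\eqref{eq:fvm} would have to separate $A_1,\dots,A_m$, which is impossible for $m>2^{|\Theta|}$.
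\end{proof}

\subsection{Examples}

\begin{theorem}\label{t:fields}
The class of all fields is indecomposable. One may take $t=m!$, for any $m\ge2$ with $m!>N^{2m}$.
\end{theorem}
\begin{proof}
Suppose that an $N$-presentation of a field has an $X$-line $\pi(X,y_0)$ and a $Y$-line $\pi(x_0,Y)$, each with more than $m!$ elements. Choose distinct $a_j=\pi(x_j,y_0)$ for $1\le j\le m$, and a subset $B$ of the $Y$-line of size $m!$.

For a permutation $\rho\ne\mathrm{id}$ of $\{1,\dots,m\}$, the equation $\sum_j(a_{\rho(j)}-a_j)b_j=0$ has a non-zero coefficient. It therefore has at most $|B|^{m-1}$ solutions in $B^m$. There are fewer than $|B|$ such equations, so we can choose $b_j=\pi(x_0,y_j)$ such that
\begin{equation}\label{eq:generic}
\sum\nolimits_ja_{\rho(j)}b_j\ \ne\ c:=\sum\nolimits_ja_jb_j\qquad(\rho\ne\mathrm{id}).
\end{equation}

For each permutation $\rho$, compute $c$ by forming the products $a_{\rho(j)}b_{\rho(j)}$ and adding them from left to right. Represent the inputs by the pairs $(x_{\rho(j)},y_0)$ and $(x_0,y_{\rho(j)})$. Represent the output by a fixed preimage of $c$, and each intermediate value by any one of its preimages. Each of the $2m-1$ operations lies in one of the $N$ rectangles for that operation. Since $m!>N^{2m}$, two distinct permutations $\rho,\rho'$ give the same sequence of rectangles.

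Now take every $X$-coordinate from the computation for $\rho$, and every $Y$-coordinate from the computation for $\rho'$. Each operation stays in its rectangle, so this is again a correct computation. Its inputs are $a_{\rho(j)}$ and $b_{\rho'(j)}$, and its output is $c$. Thus $\sum_ja_{\rho(j)}b_{\rho'(j)}=c$, contradicting~\eqref{eq:generic}.
\end{proof}

Indecomposability does not depend on algebraic structure. The next example is proved in Appendix~\ref{a:random}.

\begin{proposition}\label{p:random}
There is an indecomposable class $\cR$ of finite graphs such that the proportion of graphs on $\{1,\dots,n\}$ that lie in $\cR$ tends to $1$.
\end{proposition}

\begin{example}\label{e:covers}
Fix $d$. Consider structures $M$ with a distinguished field $F\subseteq M$ and the graph of a surjection $h\colon M\to F$ whose fibres have at most $d$ elements. They form an indecomposable class. Indeed, let $\pi$ be an $N$-presentation of $M$. Intersections and projections of rectangles are rectangles, so $h\circ\pi$ is an $N^4$-presentation of $F$. The lines of $\pi$ are at most $d$ times as large as those of $h\circ\pi$, and Theorem~\ref{t:fields} applies.
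\end{example}

\section{FVM theorems for products}\label{s:products}

Call $\cQ$ \df{guarded} if each of its members is guarded by some indecomposable class. Different members may have different guards. No other restriction is placed on them; in particular, they need not be definable in any given logic.

For two factors, Lemma~\ref{l:reps} already suggests the proof. A guarded structure interpreted in $A\times B$ is covered by boundedly many lines in one direction, so it is interpreted in $A$ or in $B$. For arbitrary products we also have to find the relevant factor.

\begin{theorem}\label{t:products}
If $\cQ$ is guarded, then $\FO(\cQ)$ has the FVM theorem for products.
\end{theorem}
\begin{proof}
We use induction on formulas. Atomic formulas are reducible, since they say that no index falsifies them. Lemma~\ref{l:fv} handles the first-order operations. Consider $Q_K\Gamma$, where $\Gamma$ has dimension $n$ and reducible components, and $K$ has an indecomposable guard $\cP$. By Lemma~\ref{l:fv} we may assume that $\Gamma$ is normalised.

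Fix for each component a pair $(\Theta,s)$ witnessing reducibility, and let $N$ bound the number of profiles for each of them. Let $t$ be given by $\cP$ and $N$, and put $r=2^Nt$. These numbers do not depend on the family.

For the first three steps, fix a family $(A_i)_{i\in I}$ and parameters $\bar c$. Assume that $M=\Gamma(\prod_iA_i,\bar c)$ lies in $K$ and has more than $r^2t$ elements. Let $\pi$ be the quotient map.

\smallskip
\emph{Step 1: splitting the index set.}
For $S\subseteq I$, an \df{$S$-line} is the set of values of $\pi$ on all $n$-tuples that agree with one given tuple outside $S$. Call $S$ \df{thin} if all $S$-lines have at most $t$ elements. Subsets of thin sets are thin.

Put $X=(\prod_{i\in S}A_i)^n$ and $Y=(\prod_{i\notin S}A_i)^n$. The truth of a component depends on the profile over $S$ and the profile over $I\setminus S$. Grouping by the first of these gives at most $N$ rectangles. So $\pi$ is an $N$-presentation of $M$, and hence of its reduct in $\cP$. It follows that
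\begin{equation}\label{eq:thin}
\text{$S$ or $I\setminus S$ is thin.}
\end{equation}

\emph{Step 2: the thin sets form a proper ideal.}
Let $T$ be thin and disjoint from $S$. Lemma~\ref{l:reps}, applied to the splitting into $I\setminus T$ and $T$, shows that every $(S\cup T)$-line is a union of at most $r$ $S$-lines.

If $S$ is thin as well, then $(S\cup T)$-lines have at most $rt$ elements. If $S\cup T$ were not thin, its complement would be thin by~\eqref{eq:thin}. The same argument would then bound the only $I$-line, which is $M$, by $r^2t$. So thin sets are closed under finite unions. The set $I$ is not thin, because $|M|>t$.

\smallskip
\emph{Step 3: some singleton is not thin.}
For elements $u,v$ of the product, write $[u\ne v]$ for the set of indices at which they differ. This set is thin exactly when there are no $t+1$ tuples with distinct defined values under $\pi$ that agree wherever $u$ and $v$ agree. By Lemma~\ref{l:fv}, this is a reducible property of $(\bar c,u,v)$. Let $(\Theta^*,s^*)$ witness this.

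Let $I_2=\{i:|A_i|\ge2\}$ and choose $u,v$ with $[u\ne v]=I_2$. Partition $I_2$ according to the two $\Theta^*$-types of
\[
(\bar c(i),u(i),v(i))\quad\text{and}\quad(\bar c(i),u(i),u(i)).
\]
The set $I\setminus I_2$ is thin, so by Step~2 one of the finitely many parts, say $C$, is not thin.

Suppose that $C$ is infinite, and split it into infinite sets $C_0,C_1$. For $b=0,1$, let $v_b$ agree with $v$ on $C_b$ and with $u$ elsewhere. The tuples $(\bar c,u,v_0)$ and $(\bar c,u,v_1)$ have the same $(\Theta^*,s^*)$-profile. Hence $C_0$ is thin if and only if $C_1$ is. One of them is thin by~\eqref{eq:thin}, so both are, and then so is $C$. This is a contradiction.

Thus $C$ is finite, and some $\{i_0\}\subseteq I_2$ is not thin. By~\eqref{eq:thin} its complement is thin. By Lemma~\ref{l:reps}, there are $n$-tuples $\bar g_1,\dots,\bar g_r$ from the product such that the partial map
\begin{equation}\label{eq:cover}
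\{1,\dots,r\}\times A_{i_0}^n\rightharpoonup M,\quad (j,\bar a)\mapsto\pi(\bar g_j[i_0:=\bar a])
\end{equation}
is onto. Here $\bar g_j[i_0:=\bar a]$ is $\bar g_j$ with its value at $i_0$ replaced by $\bar a$.

\smallskip
\emph{Step 4: the reduction.}
Now consider any family, any parameters $\bar c$, any $i_0$ with $|A_{i_0}|\ge2$, and any $\bar g_1,\dots,\bar g_r$. Their \df{table} $\omega$ lists, for each component with $k$ arguments and all tags $j_1,\dots,j_k$, the profile of $(\bar g_{j_1},\dots,\bar g_{j_k},\bar c)$ over $I\setminus\{i_0\}$. There are finitely many possible tables.

Given $\omega$, whether a component holds of the tuples $\bar g_{j_l}[i_0:=\bar a_l]$ depends only on the tags and on the $\Theta$-type of $(\bar a_1,\dots,\bar a_k,\bar c(i_0))$ in $A_{i_0}$. So the pullbacks of the components form a tagged scheme $\Gamma_\omega$ of $\FO(\cQ)$, which depends only on $\omega$. If~\eqref{eq:cover} is onto, then
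\begin{equation}\label{eq:same}
\Gamma_\omega(A_{i_0},\bar c(i_0))\cong\Gamma\bigl(\textstyle\prod_iA_i,\bar c\bigr),
\end{equation}
where one side is defined if and only if the other is.

We claim that $Q_K\Gamma$ holds at $\bar c$ if and only if one of the following does.
\begin{enumerate}
\item[(a)] $\Gamma$ defines a member of $K$ with at most $r^2t$ elements.
\item[(b)] There are $u,v,\bar g_1,\dots,\bar g_r$ such that $[u\ne v]$ is a singleton $\{i_0\}$, the map~\eqref{eq:cover} is onto, and $A_{i_0}$ satisfies $Q_K\Gamma_\omega$ at $\bar c(i_0)$, where $\omega$ is their table.
\end{enumerate}
Each implies $Q_K\Gamma$, the second by~\eqref{eq:same}. Steps 1--3 give the converse.

Condition (a) concerns finitely many isomorphism types, so it is first-order in the components of $\Gamma$. In (b), the surjectivity of~\eqref{eq:cover} is first-order in $\varepsilon$ and the property of agreeing wherever $u=v$. Having table $\omega$ is a condition on the numbers, up to a bound, of indices that satisfy $u=v$ and a given type. The last clause says that some index satisfies $u\ne v\wedge Q_K\Gamma_\omega$. All of these are reducible, so Lemma~\ref{l:fv} completes the proof.
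\end{proof}

\begin{remark}\label{r:effective}
The reduction is computable whenever, uniformly in $K\in\cQ$, the bound $t$ is computable from $N$ and membership of finite structures in $K$ is decidable. By Theorem~\ref{t:fields}, the first condition always holds for fields.
\end{remark}

The FVM theorems for products in~\cite{JMS} keep the resource parameter fixed. Our logics also have a grading by finite fragments with this property.

\begin{corollary}
Let $\cQ$ be guarded. Every finite set $\Delta$ of sentences of $\FO(\cQ)$ is contained in a finite set $\Delta'$ such that $A_i\equiv_{\Delta'}B_i$ for all $i\in I$ implies $\prod_iA_i\equiv_{\Delta'}\prod_iB_i$.
\end{corollary}
\begin{proof}
Let $(\Theta,s)$ reduce all sentences in $\Delta$. Put $A\approx B$ if $A\times C\equiv_\Delta B\times C$ for every product $C$, including the empty one. Then $\equiv_\Theta$ refines $\approx$, and $\approx$ refines $\equiv_\Delta$. Add to $\Delta$ a definition of each $\approx$-class to get $\Delta'$.

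Suppose that $A_i\approx B_i$ for all $i$. Partition $I$ by the pair of $\Theta$-types of $A_i$ and $B_i$, and keep only $s$ indices from each larger part. This changes neither profile, even with further factors present, so it changes the $\approx$-class of neither product. Finitely many factors remain, and they can be replaced one at a time.
\end{proof}

\section{FVM theorems for generalised sums}\label{s:sums}

The second classical composition theorem allows an arbitrary structure on the indices. Let $J$ be a structure, and let $(A_j)_{j\in J}$ be structures of another signature. The \df{generalised sum} $\sum_JA_j$ is their disjoint union with two additions. It has the relation $\sim$ of lying in the same summand, and it has the relations of $J$, which hold of elements when they hold of their indices. For a logic $L$, let $J^L$ be the expansion of $J$ by the unary relations $U_\theta=\{j:A_j\models\theta\}$, for all sentences $\theta\in L$.

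We say that $L$ has the \df{FVM theorem for generalised sums} if for every sentence $\varphi\in L$ there is a sentence $\psi\in L$, using finitely many $U_\theta$, such that always
\[
\textstyle\sum_JA_j\models\varphi\iff J^L\models\psi .
\]

\begin{theorem}\label{t:sums}
If $\cQ$ is guarded, then $\FO(\cQ)$ has the FVM theorem for generalised sums.
\end{theorem}

The proof is in Appendix~\ref{a:sums}. There are now two places where a guarded structure can be interpreted. Either one summand contains a large line, and the structure is interpreted in that summand. Or every summand can be cut down to boundedly many elements, and the structure is interpreted in $J^L$.

We can now state the dichotomy.

\begin{theorem}\label{t:dichotomy}
For any class $\cP$, the following are equivalent.
\begin{enumerate}
\item $\cP$ is indecomposable.
\item For every collection $\cQ$ of classes guarded by $\cP$, the logic $\FO(\cQ)$ has the FVM theorems for products and for generalised sums.
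\item $\FO(\{\Eq(\cP)\})$ satisfies \eqref{eq:fvm} for binary products.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorems~\ref{t:products} and~\ref{t:sums} show that 1) implies 2). Statement 3) is a special case of 2). Proposition~\ref{p:necessary} shows that 3) implies 1).
\end{proof}

\section{FVM theorems for arbitrary logics}\label{s:logics}

Every set is contained in a field. A guard by fields therefore costs nothing once additional elements and relations are allowed.

Recall that a class of $\sigma$-structures is \df{projective} in $L$ if it is obtained from the models of one sentence of $L$ by restricting to a unary relation and taking $\sigma$-reducts. This is the relativised notion used in abstract model theory~\cite{Mak85}. We also use the following form of the Keisler--Shelah theorem~\cite[Section~6.1]{CK}: if a class and its complement are closed under isomorphisms and ultraproducts, then the class is defined by a first-order sentence.

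Given a logic $L$, let $L^\fld=\FO(\cQ)$, where $\cQ$ consists of all $L$-definable classes of expansions of fields.

\begin{theorem}\label{t:universal}
For every logic $L$, the following hold.
\begin{enumerate}
\item $L^\fld\le L$, and $L^\fld$ has the FVM theorems for products and for generalised sums.
\item $L^\fld$ and $L$ have the same expressive power on expansions of fields, and the same projective classes.
\item If $L$ properly extends $\FO$, then so does $L^\fld$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $L^\fld\le L$ because $L$ is closed under interpretations. The rest of 1) follows from Theorems~\ref{t:fields}, \ref{t:products} and~\ref{t:sums}.

The field expansions satisfying a sentence of $L$ form a class $K\in\cQ$, which is defined by applying $Q_K$ to the identity scheme. This proves the first part of 2). For $\varphi\in L$, take new symbols $P,+,\times$. Let $\varphi^\fld\in L^\fld$ say that $+,\times$ make the universe a field, and that the restriction to $P$ is a model of $\varphi$. The restrictions to $P$ of the models of $\varphi^\fld$ are, after forgetting the new symbols, exactly the models of $\varphi$. This proves the second part.

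For 3), suppose that $L^\fld\le\FO$, and let $\varphi\in L$. The models of $\varphi^\fld$ are closed under ultraproducts, and ultraproducts commute with restriction to $P$. So the models of $\varphi$ are closed under ultraproducts. The same holds for $\neg\varphi$. Hence $\varphi$ is equivalent to a first-order sentence.
\end{proof}

\begin{corollary}\label{c:lindstrom}
Let $\mathfrak P$ be a property of logics that is inherited by sublogics. Suppose that $\FO$ is the only logic with $\mathfrak P$ and the FVM theorems for products and generalised sums. Then $\FO$ is the only logic with $\mathfrak P$.
\end{corollary}

\subsection{Examples}

Lindstr\"om's theorem characterises $\FO$ by compactness and the L\"owenheim--Skolem property. The first two examples show that the FVM theorems can replace neither.

\begin{example}
Let $K$ be the class of ordered fields of cofinality $\omega$. The logic $\FO(\{K\})$ has both FVM theorems. It properly extends $\FO$, because $\mathbb Q$ has elementary extensions of uncountable cofinality. It is also compact for arbitrary sets of sentences, and its valid sentences are recursively enumerable.

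Shelah~\cite{ShCof} proved these last two properties for the extension of $\FO$ by the quantifier ``$\varphi(x,y)$ is a linear order of cofinality $\omega$''. To transfer them, introduce a relation $H_\Gamma(\bar z,\bar x,w)$ for each subformula $Q_K\Gamma$. Add an axiom saying that, whenever $\Gamma$ defines an ordered field at $\bar z$, the relation $H_\Gamma$ induces an injection of that field into the universe. Every structure has an expansion satisfying these axioms, since ordered fields are infinite and $|A^n|=|A|$ for infinite $A$. Under the axioms, and working from the inside out, $Q_K\Gamma$ is expressed by Shelah's quantifier applied to the image of the order. This translation is computable and preserves satisfiability of sets of sentences.
\end{example}

\begin{example}
Let $K$ be the class of finite fields, which is not first-order definable. Then $\FO(\{K\})$ has both FVM theorems. It is contained in $L_{\omega_1\omega}$, so every countable satisfiable theory has a countable model.
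\end{example}

\begin{example}
Taking $L$ to be full second-order logic gives a logic with both FVM theorems in which every second-order class is projective.
\end{example}

\begin{remark}\label{r:reduced}
The theorem cannot be extended to reduced products in their usual uniform form, for a classical reason. Suppose that the truth of $\varphi$ in every reduced product $\prod_iA_i/\mathcal F$ is given by one first-order formula of the Boolean algebra $2^I/\mathcal F$, applied to the truth sets of finitely many sentences $\theta_j$. For ultrafilters this algebra has two elements, so the formula is a fixed Boolean function. Taking $|I|=1$ shows that $\varphi$ is equivalent to that Boolean combination of the $\theta_j$. Hence $\varphi$ satisfies \L o\'s's theorem, and it is first-order by the Keisler--Shelah theorem.
\end{remark}

\section{FVM theorems over finite structures}\label{s:finite}

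We now turn to the setting of Labai and Makowsky~\cite{LM}. A binary operation $H$ on finite structures is \df{product-like} if it is given by a quantifier-free scheme applied to the disjoint union of its arguments, with the two summands marked. The sum-like operations are the special case that does not use tuples. The \df{Hankel matrix} of a class $K$ for $H$ has entry $1$ at $(A,B)$ if $H(A,B)\in K$, and $0$ otherwise. It has finite rank over $\mathbb F_2$ exactly when it has finitely many distinct rows.

Call $K$ \df{compositional} if this holds for every product-like operation. Every class definable in $\FO(\cQ)$, for guarded $\cQ$, is compositional. Indeed, $H(A,B)\in K$ is then expressed by a sentence about a generalised sum over two marked indices. By Theorem~\ref{t:sums}, its truth depends on finitely many sentences about $A$ and $B$.

A finite structure has \df{built-in arithmetic} if its universe is $\{0,\dots,n-1\}$ and it includes the order and the graphs of addition and multiplication.

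\begin{theorem}\label{t:finite}
\leavevmode
\begin{enumerate}
\item Every class of finite graphs agrees, on a proportion of the $n$-vertex graphs tending to $1$, with a class definable in a logic that has both FVM theorems.
\item There are continuum many compositional classes in one signature. So no logic with countably many sentences defines them all.
\item No logic with decidable syntax and decidable satisfaction on finite structures defines all decidable compositional classes.
\item There is a logic with decidable syntax and both FVM theorems, with a computable reduction for products, that has polynomial-time data complexity and defines every polynomial-time property of structures with built-in arithmetic.
\end{enumerate}
\end{theorem}
\begin{proof}
For 1), replace $K$ by $K\cap\cR$, with $\cR$ from Proposition~\ref{p:random}, and use the logic $\FO(\{K\cap\cR\})$.

For 2), take the classes $\{\mathbb F_p:p\in Z\}$, where $Z$ is any set of primes.

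For 3), enumerate the sentences $\varphi_1,\varphi_2,\dots$ in the signature of fields. Put the $i$th prime $p$ into $Z$ exactly when $\mathbb F_p\not\models\varphi_i$. The resulting class is decidable and compositional, and no $\varphi_i$ defines it.

For 4), note that an expansion of $\mathbb F_p$ has a canonical encoding, computable in polynomial time by listing $0,1,1+1,\dots$. For each signature extending that of fields and each polynomially clocked machine, take the class of expansions of the fields $\mathbb F_p$ whose encoding the machine accepts. Let $\cQ$ consist of these classes. Every fixed formula of $\FO(\cQ)$ can be evaluated in polynomial time. Theorems~\ref{t:products} and~\ref{t:sums} and Remark~\ref{r:effective} give the FVM theorems.

Let $A$ have built-in arithmetic and $n\ge2$ elements. Addition and multiplication on triples, read as numbers below $n^3$, are first-order definable in $A$~\cite{Imm,Sch}. The least prime $p\ge n$ is at most $2n$, which is below $n^3$. So one first-order scheme defines $\mathbb F_p$, expanded by the set $\{0,\dots,n-1\}$ and by the relations of $A$. A polynomial-time machine can recover $A$ from this expansion and test the given property. The finitely many structures with one element are handled in $\FO$.
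\end{proof}

In particular, neither of the two logics with modular counting considered in~\cite{LM} is maximal. The maximal logics of that paper, for product-like and for sum-like operations, admit no countable syntax.

\begin{example}
Logics with FVM theorems need not lie inside finite-variable counting logic, the logic of the pebbling comonad used in~\cite{JMS}. For each $k$, Cai, F\"urer and Immerman~\cite{CFI} replace the vertices of a cubic graph $G_k$ by gadgets of ten vertices, in two ways. When the gadgets have distinct colours, the two results are not isomorphic, but they agree in $k$-variable counting logic.

Choose distinct primes $p_k\ge|V(G_k)|$. Replace the colours by adding a copy of $\mathbb F_{p_k}$ and a map $h$. This map sends each gadget to its own field element, and is the identity on the field. The two structures remain equivalent, because Duplicator's bijections in the bijective pebble game~\cite{Hel} respect the gadgets and extend by the identity. They remain non-isomorphic, because prime fields are rigid.

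Let $K$ contain one structure from each pair. By Example~\ref{e:covers}, $\FO(\{K\})$ has both FVM theorems. Yet $K$ is not closed under equivalence in $k$-variable counting logic for any $k$.
\end{example}

\section{Conclusion}

We have determined exactly which classes of structures can carry arbitrary quantifiers without losing the FVM theorems for products and sums. They include the fields, and this is enough to reproduce every logic up to projective definability. Thus these theorems restrict how a logic may compare information from different components, but they do not bound its strength on a single indecomposable structure.

Some questions remain open. We have not given a structural description of all compositional classes. Order-invariant logics supply examples of a different kind, and one may ask whether every example arises from guarded quantifiers and finite-state ones. Corollary~\ref{c:lindstrom} says nothing about interpolation, which is not inherited by sublogics. We allow an arbitrary index structure for sums but not for products, and Remark~\ref{r:reduced} shows that there is a real limit in that direction. Finally, it would be interesting to know whether guarded quantifiers have game comonads, so that Theorem~\ref{t:products} could be explained by Kleisli laws as in~\cite{JMS}.

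\appendices

\section{Proofs omitted from Section~\ref{s:indec}}\label{a:random}

\begin{proof}[Proof of Proposition~\ref{p:random}]
Logarithms are to base $2$. Let $\cR$ consist of the finite graphs with the following properties, where $n$ is the number of vertices.
\begin{enumerate}
\item[(R1)] For every set $Z$ of at most $\frac12\log n$ vertices, each subset of $Z$ is the set of neighbours in $Z$ of some vertex outside $Z$.
\item[(R2)] Between any two disjoint sets of $\ell=\lceil3\log n\rceil$ vertices there is both an edge and a non-edge.
\end{enumerate}
In a uniformly random graph, (R1) fails with probability at most
\[
\sum_{k\le\frac12\log n}(2n)^k(1-2^{-k})^{n-k}\le e^{O(\log^2n)-\sqrt n/2},
\]
and (R2) fails with probability at most $2n^{2\ell}2^{-\ell^2}$. Both bounds tend to $0$.

Let $\pi$ be an $N$-presentation of $G\in\cR$, and let $U_j\times V_j$ be the rectangles for adjacency. Choose $t_0$ such that $2^w>4^Nw$ for all $w>t_0$.

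Let $\pi(x_0,Y)$ be a largest $Y$-line, of size $w$. Take a subset $Z$ of it of size $k=\min(w,\lfloor\frac12\log n\rfloor)$. By Lemma~\ref{l:reps}, every vertex is $\pi(x,y)$ with $y$ in a fixed set of size at most $2^Nw$. Its neighbours in $Z$ are determined by $y$ and by $\{j:(x,x_0)\in U_j\}$. So (R1) gives $2^k\le4^Nw$. If $w>t_0$, then $k\ne w$, and therefore $w\ge\sqrt n/(2\cdot4^N)$. The same argument applies to $X$-lines.

Suppose that there are lines with more than $t_0$ elements in both directions. Then there are lines $\pi(X,y_0)$ and $\pi(x_0,Y)$, each with at least $\sqrt n/(2\cdot4^N)$ elements. Adjacency of $\pi(x,y_0)$ and $\pi(x_0,y)$ is determined by the sets $\{j:(x,x_0)\in U_j\}$ and $\{j:(y_0,y)\in V_j\}$. Hence the two lines have subsets of size at least $\sqrt n/(2\cdot8^N)$ between which adjacency is constant. For $n$ above some $n_0$ depending on $N$, this size exceeds $2\ell$, and we can choose disjoint subsets contradicting (R2). So $t=\max(t_0,n_0)$ works.
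\end{proof}

\section{Proofs omitted from Section~\ref{s:sums}}\label{a:sums}

\begin{proof}[Proof of Theorem~\ref{t:sums}]
Let $L=\FO(\cQ)$. We use two kinds of formulas about a generalised sum.
\begin{itemize}
\item A \df{local formula} $\theta(x_1,\dots,x_k)$, with $\theta\in L$ and $k\ge1$, says that its arguments lie in one summand and satisfy $\theta$ there.
\item An \df{index formula} is a formula of $L$ evaluated in $J^L$ at the indices of its arguments.
\end{itemize}
A \df{split formula} is a Boolean combination of these. Its truth depends only on the partition of its arguments into $\sim$-blocks, the $\Theta$-types of the blocks for some finite $\Theta$, and the truth of finitely many index formulas. We show by induction that every formula of $L$ is equivalent to a split formula. For sentences this is the theorem.

Atomic formulas are split. For $\exists y$, distinguish cases according to the partition and the types of the blocks. If the block of $y$ contains another variable $x$, replace $y$ by $x$ in the index formulas, and quantify $y$ in the local formula of that block. If $y$ is alone in its block, with type $\alpha$, quantify instead over an index that differs from the other indices and satisfies $U_{\exists y\alpha}$. So split formulas are closed under the first-order operations.

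Now consider $Q_K\Gamma$ with parameters $\bar z$. We may assume that $\Gamma$ is normalised, has dimension $n$, and has split components. If $|J|=1$, each relation of $J$ is full or empty on the sum. After distinguishing these finitely many cases, $Q_K\Gamma$ is a local formula or is expressed by a label $U_\theta$. So assume $|J|\ge2$, which is expressed by an index formula.

Let $\Gamma$ define $M$ at $\bar c$, with quotient map $\pi$, and fix $j\in J$. Let $X_j$ be the set of partial functions from $\{1,\dots,n\}$ to $A_j$. Let $Y_j$ be the set of partial functions from $\{1,\dots,n\}$ to the union of the other summands. Put $\pi_j(x,y)=\pi(x\cup y)$ when the domains of $x$ and $y$ partition $\{1,\dots,n\}$.

A component of $\Gamma$ depends on its $X_j$-arguments only through their domains and one type, over a fixed finite set of formulas, of their values together with the parameters in $A_j$. Hence $\pi_j$ is an $N$-presentation, for an $N$ depending only on $\Gamma$. Let $t$ be given by $N$ and the guard of $K$, and put $r=2^Nt$.

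We construct two split formulas $\chi_1,\chi_2$, each of which implies $Q_K\Gamma$. We also show that one of them holds whenever $M\in K$.

\smallskip
\emph{Case 1: $M\in K$, and for some $j$ an $X_j$-line has more than $t$ elements.}
Then $|A_j|\ge2$, and all $Y_j$-lines have at most $t$ elements. Apply Lemma~\ref{l:reps}, and complete the resulting partial functions by an element $w\in A_j$. This gives $n$-tuples $\bar g_1,\dots,\bar g_r$ with the following \df{covering property}. Every element of $M$ is the value of a tuple obtained from some $\bar g_l$ by changing, within the summand of $w$, the entries that lie in that summand.

For arbitrary $w,\bar g_1,\dots,\bar g_r,\bar c$, let their \df{table} $\omega$ record their $\sim$-partition. Let it also record the truth values of all local and index formulas occurring in the components, when any of the $\bar g_l$ are substituted for the arguments. There are finitely many tables, and each is described by a split formula.

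Changing entries within the summand of $w$ does not change the index formulas, or the local formulas about other summands. So, given $\omega$, the components pull back to a tagged scheme $\Gamma_\omega$ in the summand of $w$, whose parameters are those of $\bar c$ in that summand. Under the covering property, $\Gamma_\omega$ and $\Gamma$ define isomorphic structures.

Let $\chi_1$ say that there are $w,\bar g_1,\dots,\bar g_r$ with the covering property, such that the summand of $w$ has at least two elements and satisfies $Q_K\Gamma_\omega$ for their table $\omega$. This is a first-order combination of split formulas, so it is split. It implies $Q_K\Gamma$, and it holds in Case~1.

\smallskip
\emph{Case 2: $M\in K$, and for every $j$ all $X_j$-lines have at most $t$ elements.}
Put $d=nr$. Call $\bar e\in A_j^d$ \df{sufficient} if every tuple in the domain of $\pi$ keeps its value after its entries in $A_j$ are replaced by suitable entries of $\bar e$. By Lemma~\ref{l:reps}, in Case~2 every summand has a sufficient tuple. Sufficiency is first-order in split formulas, so it is expressed by a split formula $\mathrm{suff}(\bar e,\bar z)$.

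By the \df{kind} of $\bar e\in A_j^d$ we mean the truth values of all local formulas occurring in $\mathrm{suff}$ or in a component of $\Gamma$, on all tuples formed from $\bar e$ and the parameters in $A_j$. There are finitely many kinds. Fix an ordering of them.

Distinguish finitely many cases, each described by a split formula in $\bar z$. A case specifies the $\sim$-partition of $\bar c$, the truth values of the above local formulas on $\bar c$, and the kinds realised in each summand that contains a parameter. Within one case, each of the following is given by an index formula in $j$ and the indices of $\bar c$.
\begin{itemize}
\item The kinds realised in $A_j$. If $A_j$ contains no parameter, they are given by labels $U_\theta$. Otherwise they are specified by the case.
\item Whether a tuple of a given kind in $A_j$ is sufficient. The local formulas in $\mathrm{suff}$ are evaluated using the kind and the case.
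\item The least kind $\alpha_j$ of a sufficient tuple in $A_j$, if there is one.
\end{itemize}

Suppose that every summand has a sufficient tuple, and choose one, $\bar e^{\,j}$, of kind $\alpha_j$. Send $(j,a)\in J\times\{1,\dots,d\}$ to the $a$th entry of $\bar e^{\,j}$. Apply this map to $n$-tuples and compose with $\pi$. The result is onto, as we see by applying sufficiency in turn to each summand that a given tuple meets.

The pullbacks of the components along this map are tagged index formulas. Indeed, every local formula in them is decided by the tags, the case, the equalities among the indices, and the kinds $\alpha_j$. They therefore form a scheme $\Gamma'$, depending only on the case, that defines in $J^L$ the same structure as $\Gamma$ defines in the sum.

Let $\chi_2$ say that every summand has a sufficient tuple, and that $Q_K\Gamma'$ holds in $J^L$ for the case at hand. It is split, it implies $Q_K\Gamma$, and it holds in Case~2.

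Thus, for $|J|\ge2$, the formula $Q_K\Gamma$ is equivalent to $\chi_1\vee\chi_2$. This completes the induction.
\end{proof}

\end{document}
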